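\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{exems}[equation]{Examples}

\newcommand\RR{\mathbf R}
\newcommand\CC{\mathbf C}
\newcommand\LA{\mathfrak a}
\newcommand\LB{\mathfrak b}
\newcommand\LC{\mathfrak c}
\newcommand\LD{\mathfrak d}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LI{\mathfrak i}
\newcommand\LK{\mathfrak k}
\newcommand\LL{\mathfrak l}
\newcommand\LM{\mathfrak m}
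\newcommand\LN{\mathfrak n}
\newcommand\LP{\mathfrak p}
\newcommand\LQ{\mathfrak q}
\newcommand\LR{\mathfrak r}
\newcommand\LS{\mathfrak s}
\newcommand\LU{\mathfrak u}
\newcommand\LX{\mathfrak x}
\newcommand\LZ{\mathfrak z}
\newcommand\HH{\mathscr H}
\newcommand\Sch{\mathscr S}
\newcommand\oo{^{\mathrm o}}
\newcommand\inv{^{-1}}
\newcommand\ee[1]{\mathrm e^{#1}}
\newcommand\ii{\mathrm i}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Mas{Mas}

\title{Intertwining Integrals for Real Polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E27, 22D30, 53D50, 17B08}

\begin{document}

\begin{abstract}
The representations induced from two real Pukánszky polarizations are formally intertwined by an integral, the Blattner--Kostant--Sternberg pairing. It is known to converge and to be unitary for exponential groups. We prove this for all connected amenable Lie groups, and for an arbitrary connected Lie group whenever the two polarizing subgroups have a closed product. When the product is not closed, the integral can still be summed to a unitary operator unless the pair is of Knapp--Stein type. All these operators compose according to the Maslov index.
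\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The orbit method turns a linear form $f$ on a Lie algebra into a unitary representation by inducing from a \emph{polarization} at $f$ \cite{Kir62,Puk67,Ber72}. Polarizations are far from unique, and to compute with the representation one must be able to pass from one of its models to another. For two real polarizations with groups $H_1$, $H_2$ and characters $\chi_1$, $\chi_2$ there is a natural formula. Half-densities apart, it reads
\begin{equation*}
   (T_{21}\varphi)(g)=\int_{H_2/H_1\cap H_2}\chi_2(h)\,\varphi(gh)\,dh,
\end{equation*}
and the symplectic form of the orbit dictates the normalization of $dh$. On a Heisenberg group this is the Fourier transform, and on a semisimple group it is the intertwining integral of Knapp and Stein \cite{KS71}. In geometric quantization it is the pairing of Blattner, Kostant and Sternberg \cite{Bla73,GS77}. Two questions have accompanied it since the work of Vergne \cite{Ver70} and Blattner \cite{Bla73}: \emph{does the integral converge, and is the operator unitary?} Neither is a formality. Both answers are negative for $\mathbf{SL}(2,\RR)$, and Rawnsley \cite{Raw79} found a pairing on the Kepler manifold which is bounded and invertible but not unitary.

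Lion \cite{Lio77} answered both questions for nilpotent groups, and found that the operators compose according to the Maslov index. For exponential groups the problem proved much harder. Fujiwara \cite{Fuj82} treated special pairs, and Arnal, Fujiwara and Ludwig \cite{AFL96} built an intertwiner which bypasses the convergence question; see also \cite{BFL15}. Convergence follows if the set $H_2H_1$ is closed, and that was established only recently, by Baklouti and Fujiwara \cite{BF26}. Beyond exponential groups we know of results only for particular classes of polarizations or groups, such as \cite{FLM81} in the solvable case and \cite{Lis87} in the complex semisimple case. Here we take up both questions for any two real Pukánszky polarizations of any connected Lie group. We assume neither that the group is algebraic or of type~I, nor that the stabilizer of $f$ is connected, nor that the polarizations are adapted to an ideal.

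Chapter I deals with convergence. Pukánszky's condition forces a Levi factor of the algebraic hull of $H_i$ to fix $f$, and these Levi factors can be chosen compatibly \eqref{levi}. It follows that the product map of $H_2$ and $H_1$ becomes proper once one records an additional vector-valued homomorphism $r$ \eqref{proper}. When $r$ vanishes, as it does for amenable groups, $H_2H_1$ is closed \eqref{closed}.

Chapter II proves that \emph{whenever $H_2H_1$ is closed, the integral is unitary and obeys Lion's composition formula} \eqref{main_closed}. This follows from a stronger statement \eqref{main}: unless the two polarizations meet a certain kind of semisimple subalgebra in different parabolics, cutting the integral off by means of $r$ sums it to a unitary operator. The proof is a normal subgroup analysis in three steps:
\begin{itemize}
   \item[--] The Fourier step adapts a polarization to an isotropic ideal, and computes exactly what this does to the integral \eqref{fourier_step}.
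   \item[--] When no such ideal is left, the semisimple step disposes of the Levi subalgebra \eqref{semisimple_step}.
   \item[--] The Heisenberg step realizes what remains in a Weil representation \eqref{heisenberg_step}.
\end{itemize}
The change of polarization in the first step and the descent to a Heisenberg ideal are classical \cite{Kir62,Ber72,Lio77}, and the splitting of $f$ in the second step is modelled on Duflo's \cite{Duf82}. What we add is the control of the integral along the way.

Chapter III draws the consequences. In \eqref{amenable} we show that the amenable groups are exactly those in which all products $H_2H_1$ are closed. Thus both questions have a positive answer for every connected solvable group. In \eqref{open_orbits} we obtain the same for open orbits of arbitrary groups. Finally \eqref{examples} shows that the summation can be necessary, and that the exceptional pairs must indeed be excluded. We do not compute the normalizing factors which those pairs require, and we do not consider complex polarizations.

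\specialsection*{\textbf{Chapter I: The Closedness Theorem}}

\section{Preliminaries}

\subsection{Notation}
We fix a connected Lie group $G$, a point $f\in\LG^*$, and an open subgroup $\Gamma$ of its stabilizer $G_f$. The coadjoint actions of $G$ and $\LG$ are written $g(x)$ and $Y(x)$. We put
\[
   B(X,Y)=\langle f,[X,Y]\rangle,\qquad\qquad \beta(X,Y)=\Tr(\ad X\ad Y),
\]
and use $\perp$ for orthogonals relative to $B$ and $\ann$ for annihilators. To a $\Gamma$-stable subalgebra $\LK\supset\LG_f$ we attach its analytic subgroup $K\oo$ and the group $K=\Gamma K\oo$, and similarly with other letters. \emph{Bounded} means relatively compact.

Two classical facts will be used throughout. First, for any subalgebra $\LK$ with radical $\rad\LK$, the ideal $[\LK,\rad\LK]$ acts nilpotently on $\LG$, and \cite[\S5]{Bou71}
\begin{equation}\label{cartan}
   \beta(\rad\LK,[\LK,\LK])=0.
\end{equation}
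Second, an orbit of a connected unipotent group of affine maps is the graph of a polynomial map over a vector space, whose Lebesgue measure is invariant \cite[\S3.1]{CG90}. In particular the orbit is closed and simply connected, its stabilizers are connected, and its invariant measure is tempered.

\begin{lemm}\label{closed_subgroup}
If $\LK\supset\LK^\perp$ is a $\Gamma$-stable subalgebra and the orbit $K(f_{|\LK})$ is closed in $\LK^*$, then $K$ is closed in $G$.
\end{lemm}

\begin{proof}
The elements of $G$ which normalize $\LK$ and preserve this orbit form a closed subgroup containing $K$. Its Lie algebra lies in $\LK+\LK^\perp=\LK$, so $K$ is open in it.
\end{proof}

\subsection{Polarizations}

\begin{defi}
In this paper a \textbf{\emph{polarization}} is a $\Gamma$-stable subalgebra $\LH=\LH^\perp$ of $\LG$ which satisfies Pukánszky's condition $f+\ann(\LH)\subset G(f)$. Given two of them, we put $\LH_{12}=\LH_1\cap\LH_2$.
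\end{defi}

The group $H$ is closed by \eqref{closed_subgroup}. At every point of $f+\ann(\LH)$ the subalgebra $\LH$ is isotropic of the maximal dimension, so the orbits of $H\oo$ in this affine space are open. Hence there is only one. As it is simply connected, $H\oo\cap G_f$ is connected, and we have
\begin{equation}\label{pukanszky}
   H(f)=f+\ann(\LH),\qquad\qquad H\cap G_f=\Gamma.
\end{equation}
If $\LK_1$, $\LK_2$ contain $\LG_f$ and $x\in K_1(f)\cap K_2(f)$, then they contain $\LG_x$, whence
\begin{equation}\label{clean}
   \LK_1(x)\cap\LK_2(x)=(\LK_1\cap\LK_2)(x).
\end{equation}
For two polarizations this shows that $H_{12}\oo$ has only open orbits in the affine space $H_1(f)\cap H_2(f)$. Therefore
\begin{equation}\label{H12}
   H_1(f)\cap H_2(f)=H_{12}(f),\qquad\qquad H_1\cap H_2=H_{12}.
\end{equation}

\section{Algebraic Hulls}

\subsection{Tame subgroups}
For a subgroup $K\subset G$, let $\bar K$ be the identity component, in the usual topology, of the Zariski closure of $\Ad(K)$ in $\mathbf{GL}(\LG)$. It is the semidirect product of its unipotent radical $U_K$ and a reductive \emph{Levi factor}, and every connected reductive algebraic subgroup can be conjugated into a given Levi factor \cite{Mos56}. We have $[\bar\LG,\bar\LG]=\ad[\LG,\LG]$ \cite[7.9]{Bor91}.

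The group $\Gamma_0=\Gamma\cap\Ad\inv(\bar\Gamma)$ is open, normal and of finite index in $\Gamma$. Replacing $\Gamma$ by $\Gamma_0$ does not affect whether $H_2H_1$ is closed, because this set is a finite union of translates of the smaller product, which is open and closed in it. So we assume, until \eqref{main_closed}, that
\begin{equation}\label{neat}
   \Ad(\Gamma)\subset\bar\Gamma.
\end{equation}

\begin{defi}
A closed subgroup $K=\Gamma K\oo$ is \textbf{\emph{tame}} if $\bar K(f)=K(f)$ and some Levi factor of $\bar K$ fixes $f$.
\end{defi}

In that case $K(f)=U_K(f)$ is closed and simply connected, so that $K\oo\cap G_f=G_f\oo$ and $K\cap G_f=\Gamma$.

\begin{prop}\label{tame}
The group $H$ of a polarization is tame.
\end{prop}

\begin{proof}
The affine space \eqref{pukanszky} is Zariski closed, so $\bar H$ preserves it. By complete reducibility a Levi factor of $\bar H$ has a fixed point there. Since $H$ is transitive, a conjugate of this Levi factor fixes $f$.
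\end{proof}

\subsection{A common Levi factor}
Let $\Sigma$ be the identity component of the stabilizer of $f$ in $\bar G$. We choose a Levi factor $R$ of $\Sigma$, and put
\[
   \LR_0=\LR\cap[\bar\LG,\bar\LG],\qquad\qquad \bar\LG_1=[\bar\LG,\bar\LG]+\LU_G.
\]
Thus $\LR_0$ is an algebraic ideal of $\LR$ with $[\LR,\LR]\subset\LR_0\subset\ad\LG_f$. Being reductive and algebraic, it has a nondegenerate trace form. The quotient $\bar\LG/\bar\LG_1$ is the Lie algebra of a torus, so $\bar\LG_1$ contains all nilpotent elements of $\bar\LG$. Since $\LR\cap\bar\LG_1$ is reductive while $\bar\LG_1/[\bar\LG,\bar\LG]$ is unipotent, we have
\begin{equation}\label{r0}
   \LR\cap\bar\LG_1=\LR_0.
\end{equation}
If $G$ is not algebraic, $R$ need not normalize a given polarization. The next result makes up for this. We abbreviate $U_{K_i}$ to $U_i$, and so on.

\begin{prop}\label{levi}
Let $K$, $K_1$, $K_2$ be tame, and put $\LD=\LK_1\cap\LK_2$.
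\begin{enumerate}[\upshape(a)]
   \item $\LR_K:=\LR\cap\bar\LK$ is a Levi factor of $\bar\LK$, and it contains $\LR_0$.
   \item $\rad\LG_f\subset\rad\LK$.
   \item $\bar\LK_1\cap\bar\LK_2=(\LU_1\cap\LU_2)\oplus(\LR_1\cap\LR_2)$.
   \item $D=\Gamma D\oo$ has finite index in $K_1\cap K_2$, and $D(f)=(U_1\cap U_2)(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): The derived algebra of $\Lie\Sigma$ lies in $\ad\LG$ and fixes $f$, so it lies in $\ad\LG_f\subset\bar\LK$. Hence $\bar\LK\cap\Lie\Sigma$ is an ideal of $\Lie\Sigma$. It contains a Levi factor of $\bar\LK$, which $\Sigma$ can therefore conjugate into $\LR\cap\bar\LK$. The latter is an algebraic ideal of $\LR$, hence reductive, hence equal to this conjugate by dimension.

(b): By (a), $\LG_f$ maps onto the semisimple algebra $\bar\LK/\rad\bar\LK$. So its radical lies in the kernel of $\LK\to\bar\LK/\rad\bar\LK$, which is a solvable ideal.

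(c): Suppose $N_1+S_1=N_2+S_2$ with $N_i\in\LU_i$ and $S_i\in\LR_i$. Then $S_1-S_2=N_2-N_1$ lies in $\LR_0$ by \eqref{r0}. It is also orthogonal to $\LR_0$ under the trace form, because $\LU_i$ is orthogonal to $\bar\LK_i\supset\LR_0$. So it is zero.

(d): Let $J$ be the identity component of $\bar K_1\cap\bar K_2$. It has finite index and contains $\Ad(D)$, and $J(f)=(U_1\cap U_2)(f)$ by (c). This orbit lies in $K_1(f)\cap K_2(f)$, so \eqref{clean} shows that the orbits of $D\oo$ in it are open. Hence $J(f)=D\oo(f)$. Consequently any $k\in K_1\cap K_2$ with $\Ad k\in J$ belongs to $D\oo\Gamma$.
\end{proof}

\subsection{The homomorphism $r$}
Let $\LC$ be the space of central elements of $\LR$ with real eigenvalues. Then $R$ is the direct product of $\exp\LC$ and of a group generated by $[R,R]$ and a compact central torus. Each $R_K$ splits in the same way, with $\LC\cap\LR_K$ in place of $\LC$. We put
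\[
   \LM=\LC\cap\LR_0.
\]
This space lies in the radical of $\Lie\Sigma$, in its ideal $\ad\LG_f$, and in $\ad[\LG,\LG]$. Hence
\begin{equation}\label{m}
   \LM\subset\ad\bigl(\rad\LG_f\cap[\LG,\LG]\bigr).
\end{equation}
The trace form is positive definite on $\LC$, so there is an orthogonal projection $\LC\to\LM$. For tame $K$ we define the homomorphism
\[
   r:K\longrightarrow\bar K\longrightarrow\bar K/U_K=R_K\longrightarrow\LC\longrightarrow\LM.
\]
Its derivative is characterized by
\begin{equation}\label{dr}
   \Tr(M\,dr(Y))=\Tr(M\ad Y)\qquad\qquad(M\in\LM,\ Y\in\LK).
\end{equation}
By (\ref{levi}c) the homomorphisms attached to $K_1$ and $K_2$ agree on $D$, and then by (\ref{levi}d) on all of $K_1\cap K_2$. So we may use the same letter for all of them.

\section{Products of Tame Subgroups}

\begin{theo}\label{proper}
If $K_1$ and $K_2$ are tame, then the following map is proper:
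\[
   K_2\times_{K_1\cap K_2}K_1\to G\times\LM,\qquad\quad [k_2,k_1]\mapsto\bigl(k_2k_1,\ r(k_2)+r(k_1)\bigr).
\]
\end{theo}

\begin{proof}
Consider a sequence, whose index we omit, along which $g=k_2k_1$ and $r(k_2)+r(k_1)$ are bounded. As $g$ determines $[k_2,k_1]$, it is enough to factor $g$, along a subsequence, into bounded elements of $K_2$ and $K_1$.

1. \emph{The central parts can be made bounded.} Write $\Ad k_2=u_2t_2$ and $\Ad k_1=t_1u_1$ with $u_i\in U_i$, $t_i\in R_i$, and let $c_i\in\LC\cap\LR_i$ be the component of $t_i$. Let $\nu$ be the homomorphism of $\bar G$ onto the vector part of the torus with Lie algebra $\bar\LG/\bar\LG_1$. It is trivial on unipotent, semisimple and compact connected subgroups, so $d\nu(c_2+c_1)=\nu(\Ad g)$ is bounded. By \eqref{r0} the kernel of $d\nu$ on $\LC$ is $\LM$, and the projection of $c_2+c_1$ on $\LM$ is bounded by hypothesis. So $c_2+c_1$ is bounded, and it is therefore also a sum of bounded elements of $\LC\cap\LR_2$ and $\LC\cap\LR_1$. Moving their exponentials and the compact central factors to the outside, we obtain
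\[
   \Ad g=b_2\,u\,q\,b_1,\qquad u\in U_2,\quad q\in Q:=[R,R]\,U_1,
\]
with $b_i\in R_i$ bounded. In particular $uq$ is bounded.

2. \emph{$\Ad g$ has bounded factors in $\bar K_2$ and $\bar K_1$.} The Zariski closure of $Q$ has no nontrivial rational character. So by Chevalley's theorem \cite[5.1]{Bor91} there is a vector $v$, in a rational $\mathbf{GL}(\LG)$-module, whose stabilizer has identity component $Q$. Now $uv=uqv$ is bounded and the orbit $U_2v$ is closed. Hence $u=u'u''$, where $u'\in U_2$ is bounded and $u''$ fixes $v$. The stabilizer of $v$ in $U_2$ is connected, so $u''\in Q$. Thus $\Ad g=\bar k_2\bar k_1$, where $\bar k_2=b_2u'\in\bar K_2$ and $\bar k_1=u''qb_1\in\bar K_1$ are both bounded.

3. \emph{So does $g$ in $K_2$ and $K_1$.} The orbits $\bar K_i(f)=K_i(f)$ are closed. So there are bounded $l_i\in K_i$ with $l_2(f)=\bar k_2(f)$ and $l_1\inv(f)=\bar k_1\inv(f)$. Then $\gamma=l_2\inv gl_1\inv$ is a bounded sequence in $G_f\cap K_2K_1$. Along a subsequence it stays in a single coset of $\Gamma$. Fix one term $a_2a_1$ of that subsequence, with $a_i\in K_i$. Then $\gamma=a_2a_1\gamma'$ with $\gamma'\in\Gamma$ bounded, and $g=(l_2a_2)(a_1\gamma'l_1)$ is the required factorization.
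\end{proof}

In view of \eqref{tame} and \eqref{m}, the case $\LM=0$ gives, for any $\Gamma$:

\begin{theo}\label{closed}
Suppose there is no $Z\in\rad\LG_f\cap[\LG,\LG]$ such that $\ad Z$ is nonzero and diagonalizable over $\RR$. Then $H_2H_1$ is closed for any two polarizations at $f$.\qed
\end{theo}

\specialsection*{\textbf{Chapter II: The Unitarity Theorem}}

\section{The Linear Model}

\subsection{Half-densities}
We write $|V|^s$ for the complex line of $s$-densities on a vector space $V$. Let $\ell_1$, $\ell_2$ be Lagrangian subspaces of a symplectic vector space $(W,B)$, with intersection $\ell_{12}$. The absolute determinant of the pairing $B/2\pi$ is a positive element $\Omega$ of $|\ell_1/\ell_{12}|\otimes|\ell_2/\ell_{12}|$. Multiplication by $\Omega^{1/2}$ is an isomorphism
\begin{equation}\label{j}
   j_{\ell_2\ell_1}:|W/\ell_1|^{1/2}\to|W/\ell_2|^{1/2}\otimes|\ell_2/\ell_{12}|.
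\end{equation}
Say that a Lagrangian $\ell$ lies \emph{between} $\ell_1$ and $\ell_2$ if $\ell=\ell\cap\ell_1+\ell\cap\ell_2$. Then $\ell_2/\ell_{12}$ is an extension of $\ell_2/\ell_2\cap\ell$ by $\ell/\ell\cap\ell_1$, and the pairing is block triangular. Hence
\begin{equation}\label{between}
   j_{\ell_2\ell_1}=j_{\ell_2\ell}\circ j_{\ell\ell_1}.
\end{equation}
All this applies to maximal isotropic subspaces of $\LG$, with $W=\LG/\LG_f$.

\subsection{The Weil representation}
We recall some facts from \cite[Part I]{LV80} and \cite[Chap.~4]{Fol89}. Let $W\times\RR$ be the Heisenberg group, with product $(w+w',t+t'+\frac12B(w,w'))$. Let $\Sch_\ell$ be the Schwartz space of the representation $\pi$ induced by the character $\ee{\ii t}$ of $\ell\times\RR$. Its elements are functions with values in $|W/\ell|^{1/2}$, and we write $\delta$ for evaluation at the identity. The operators
\[
   (F_{\ell_2\ell_1}\xi)(n)=\int_{\ell_2/\ell_{12}}j_{\ell_2\ell_1}\,\xi(n\cdot(w,0))
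\]
are unitary isomorphisms $\Sch_{\ell_1}\to\Sch_{\ell_2}$, and
\begin{equation}\label{maslov_linear}
   F_{\ell_3\ell_2}F_{\ell_2\ell_1}=\varepsilon(\ell_1,\ell_2,\ell_3)F_{\ell_3\ell_1},\qquad\quad\varepsilon=\ee{-\ii\pi\Mas/4}.
\end{equation}
Here the Maslov index $\Mas(\ell_1,\ell_2,\ell_3)$ is the signature of the quadratic form $B(w_1,w_2)+B(w_2,w_3)+B(w_3,w_1)$ on $\ell_1\oplus\ell_2\oplus\ell_3$. By \eqref{between} we have $F_{\ell_2\ell}F_{\ell\ell_1}=F_{\ell_2\ell_1}$ when $\ell$ lies between $\ell_1$ and $\ell_2$. If $C=\ell_1+\ell_2$, then $\ell_3\cap C+C^\perp$ lies between $\ell_3$ and each of $\ell_1$, $\ell_2$. Hence
\begin{equation}\label{reduction}
   \varepsilon(\ell_1,\ell_2,\ell_3)=\varepsilon(\ell_1,\ell_2,\ell_3\cap C+C^\perp),
\end{equation}
and the right side can be computed in $C/C^\perp$.

The representation $\pi$ extends to the simply connected group with Lie algebra $\mathfrak{sp}(W)\ltimes(W\times\RR)$, whose elements we write $(\sigma,w,t)$. This group acts unitarily and smoothly on each $\Sch_\ell$, and commutes with the $F$'s. The algebra $\mathfrak{sp}(W)$ acts by symmetrized quadratic expressions in the operators $d\pi(w)$. If $\sigma$ preserves $\ell$, then $\exp\sigma$ acts on $\Sch_\ell$ by transport of structure.

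\subsection{Lagrangian orbits of unipotent groups}
We shall need a version of \eqref{maslov_linear} in which $\ell_3$ is curved. Let $\LU$ be a subalgebra consisting of triples $(\sigma,w,0)$, where the $\sigma$ are nilpotent and the $w$ fill a Lagrangian subspace $\lambda$. Its group $U$ acts on $W$ by unipotent affine maps. Let $\ell$ be a Lagrangian preserved by all the $\sigma$. The stabilizer $U_\ell$ of the subset $\ell$ is connected and fixes $\delta$, and $\LU/\LU_\ell=\lambda/\lambda\cap\ell$. So we can put
\begin{equation}\label{kappa}
   \kappa_\ell(\xi)=\int_{U/U_\ell}j_{\lambda\ell}\,\delta(\pi(u)\inv\xi)\ \in\ |W/\lambda|^{1/2}\qquad\quad(\xi\in\Sch_\ell).
\end{equation}
The integral converges absolutely, since $U/U_\ell$ is a unipotent orbit in $W/\ell$.

\begin{prop}\label{curved}
If $\ell$ and $\ell'$ are transverse Lagrangians preserved by all the $\sigma$, then $\kappa_{\ell'}\circ F_{\ell'\ell}=\varepsilon(\ell,\ell',\lambda)\,\kappa_\ell$.
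\end{prop}

\begin{proof}
By Engel's theorem the $\sigma$ preserve a complete flag $(E_i)$ of $\ell'$. The Lagrangians $E_i+\ell\cap E_i^\perp$ are preserved too. They lead from $\ell$ to $\ell'$, and each meets the next in codimension one. By \eqref{maslov_linear} it is enough to prove the formula for two consecutive ones, which we rename $\ell$ and $\ell'$.

Put $C=\ell+\ell'$ and $\bar\lambda=\lambda\cap C+C^\perp$. The stabilizer $U_C$ is connected and contains $U_\ell$ and $U_{\ell'}$. The $\sigma$ act by zero on the plane $C/C^\perp$, for they are nilpotent and preserve two lines in it. So taking the Heisenberg component of $u$ modulo $C^\perp$ is a homomorphism of $U_C$ onto $(\bar\lambda/C^\perp)\times\{0\}$. Hence the integral over $U_C/U_\ell$ is the one that defines $\delta\circ F_{\bar\lambda\ell}$. Integrating in stages and using \eqref{between}, we get
\[
   \kappa_\ell(\xi)=\int_{U/U_C}j_{\lambda\bar\lambda}\,\delta(\pi(u)\inv F_{\bar\lambda\ell}\,\xi).
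\]
The same holds for $\ell'$, and we conclude by \eqref{maslov_linear} and \eqref{reduction}.
\end{proof}

\section{The Intertwining Integral}

\subsection{Definition}
From now on $\tau$ is a unitary representation of $\Gamma$ in a Hilbert space $V_\tau$, such that $\tau(\exp Y)=\ee{\ii\langle f,Y\rangle}$ for $Y\in\LG_f$. Let $\LH$ be a polarization. As $H\oo/G_f\oo$ is simply connected, $\tau$ extends uniquely to $H$ so that this formula holds on $\LH$. The induced representation acts in the space $\HH$ of square-integrable functions
\begin{equation}\label{covariance}
   \varphi:G\to V_\tau\otimes|\LG/\LH|^{1/2},\qquad\quad\varphi(gh)=\tau(h)\inv h\inv\cdot\varphi(g),
\end{equation}
where the dot is the natural action on densities. A \emph{test function} is one that is smooth and has compact support modulo $H$.

Given two polarizations, the element $\Omega$ of $|\LH_1/\LH_{12}|\otimes|\LH_2/\LH_{12}|$ is $H_{12}$-invariant. Indeed $\Gamma$ preserves $B$, and by (\ref{levi}c) each element of $\ad\LH_{12}$ is the sum of a nilpotent derivation and of one that fixes $f$, both of which normalize $\LH_1$ and $\LH_2$. Therefore the integrand of
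\begin{equation}\label{T}
   (T_{21}\varphi)(g)=\int_{H_2/H_{12}}\tau(h)\,h\cdot j_{\LH_2\LH_1}\varphi(gh),
\end{equation}
where $h$ acts on the factor $|\LG/\LH_2|^{1/2}$, is a density on $H_2/H_{12}$. This is the \emph{intertwining integral}. The associated pairing is
\begin{equation}\label{pairing}
   (T_{21}\varphi,\psi)=\int_{G/H_{12}}(\varphi,\psi)\,\Omega^{1/2}=(\varphi,T_{12}\psi).
\end{equation}
If $H_2H_1$ is closed, then $H_2/H_{12}\to G/H_1$ is proper. In that case both integrands have compact support when $\varphi$ and $\psi$ are test functions.

\subsection{Knapp--Stein pairs}

\begin{defi}\label{KS}
Two polarizations form a \textbf{\emph{Knapp--Stein pair}} if there are a semisimple subalgebra $\LS\subset\LG$ and an element $Z\in\LS\cap\rad\LG_f$ such that
\begin{enumerate}[(i)]
   \item the linear form $f-\beta(Z,\cdot)\in\LG^*$ is fixed by $\LS$;
   \item $\LS\cap\LH_1$ and $\LS\cap\LH_2$ are distinct parabolic subalgebras of $\LS$, each having the centralizer $\LS_Z$ as a Levi factor.
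\end{enumerate}
\end{defi}

\begin{prop}\label{KS_not_closed}
For a Knapp--Stein pair, $H_2H_1$ is not closed.
\end{prop}

\begin{proof}
Let $S$ be the analytic subgroup of $\LS$, with its Lie group topology. Write $\LP_i=\LS\cap\LH_i=\LS_Z\oplus\LN_i$, let $P_i$ be the normalizer of $\LP_i$ in $S$, and let $o$ be the base point of the flag manifold $S/P_1$. Pick $Y\in\LN_2$ outside $\LP_1$. In Plücker coordinates $\exp(tY)(o)$ is a nonconstant polynomial curve. So as $t\to\infty$ it leaves every compact subset of the unipotent orbit $N_2(o)$, and converges to a point outside this orbit. Lifting the curve to the covering $S/P_1\oo$, we find a $w$ in the closure of $N_2P_1\oo\subset H_2H_1$ such that $w(o)\notin N_2(o)$.

Suppose $w\in H_2H_1$. Then $wH_1(f)$ meets $H_2(f)$. Restrict to $\LS$, which we identify with its dual by $\beta$. By (i) the restriction of $f$ is $Z$, so that of $H_i(f)$ lies in $Z+\LN_i$. Moreover $Z+\LN_i=N_i(Z)$, because this orbit is open and closed in it. Hence $w\in N_2S_ZN_1$. The centralizer of the semisimple element $Z$ in the complex adjoint group is connected, so $S_Z\subset P_1$. Thus $w(o)\in N_2(o)$, a contradiction.
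\end{proof}

\subsection{Coherent families}
Closedness is not invariant under the changes of polarization that we shall make. So we first modify \eqref{T} to make it converge in all cases. Put $G^\sharp=G\times\LM$, give $\LM$ a Lebesgue measure, and let each tame subgroup act on $G^\sharp$ on the right by
\[
   (g,m)k=(gk,\ m+r(k)).
\]
Reading (\ref{covariance}--\ref{pairing}) with $G^\sharp$ in place of $G$ defines spaces $\HH_i^\sharp$ and operators $T_{21}^\sharp$. By Theorem \eqref{proper} the integrands now \emph{always} have compact support on test functions.

A partition of unity provides a smooth map $\rho:G\to\LM$ with
\begin{equation}\label{rho}
   \rho(gh)=\rho(g)+r(h)\qquad\qquad(h\in H).
\end{equation}
The substitution $\varphi(g,m+\rho(g))$, followed by Fourier transformation in $m$, identifies $\HH^\sharp$ with $L^2(\LM^*,\HH)$. Call a unitary operator $\HH_1^\sharp\to\HH_2^\sharp$ \emph{regular} if it then becomes multiplication by a strongly continuous function of $\mu\in\LM^*$, whose values are unitary operators $\HH_1\to\HH_2$. Another choice $\rho'$ changes the identification by the factor $\ee{\ii\langle\mu,\rho'-\rho\rangle}$. So neither regularity nor the value at $\mu=0$ depends on the choices. Products and inverses of regular operators are regular.

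\begin{defi}
A finite family of polarizations is \textbf{\emph{coherent}} if each $T^\sharp_{ji}$ extends to a regular unitary operator and, for all indices,
\begin{equation}\label{maslov}
   T^\sharp_{kj}T^\sharp_{ji}=\varepsilon(\LH_i,\LH_j,\LH_k)\,T^\sharp_{ki}.
\end{equation}
\end{defi}

Suppose that $H\subset K=\Gamma K\oo$, where $K$ is closed and $r$ extends to a homomorphism on $K$. For $\varphi\in\HH^\sharp$ and $g\in G^\sharp$ we then put
\begin{equation}\label{slice}
   \varphi_g(k)=k\cdot\varphi(gk)\qquad\qquad(k\in K\oo),
\end{equation}
with $k$ acting on the first factor of $|\LG/\LH|^{1/2}=|\LG/\LK|^{1/2}\otimes|\LK/\LH|^{1/2}$. Apart from the inert coefficient space $V_\tau\otimes|\LG/\LK|^{1/2}$, the function $\varphi_g$ satisfies \eqref{covariance} for the pair $K\oo$, $H\oo$.

\begin{lemm}\label{stages}
Let the $H_i$ all lie in such a group $K$, with $K/H_i=K\oo/H_i\oo$. If the integrals \eqref{T} formed on $K\oo$ are unitary and satisfy \eqref{maslov}, then the family is coherent.
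\end{lemm}

\begin{proof}
The operator $T^\sharp_{ji}$ acts on each $\varphi_g$ by the integral formed on $K\oo$, and $\|\varphi\|^2$ is the integral of $\|\varphi_g\|^2$ over $G^\sharp/K$. This gives unitarity and \eqref{maslov}. If we use for all $i$ a single $\rho$ which satisfies \eqref{rho} on $K$, then $T^\sharp_{ji}$ becomes a constant function of $\mu$.
\end{proof}

\subsection{Comparison with the linear model}\label{comparison}
Let $\LK\supset\LK^\perp$ be a subalgebra, and write $[Y]$ for the class of $Y$ in the symplectic space $W=\LK/\LK^\perp$. Suppose that $\LK$ acts on $W$ by affine vector fields $w\mapsto\sigma(Y)w+[Y]$, with $\sigma(Y)\in\mathfrak{sp}(W)$. Then
\begin{equation}\label{jacobi}
   Y\mapsto\bigl(\sigma(Y),\ [Y],\ \langle f,Y\rangle\bigr)
\end{equation}
is a Lie algebra morphism, so the universal cover of $K\oo$ acts through $\pi$. Let $\LH\subset\LK$ be a polarization with image $\ell\subset W$. Assume that $K\oo/H\oo$ is simply connected and that
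\begin{equation}\label{linear}
   \sigma(Y)\ell\subset\ell,\qquad\Tr\sigma(Y)_{W/\ell}=\Tr\ad(Y)_{\LK/\LH}\qquad\quad(Y\in\LH).
\end{equation}
The preimage of $H\oo$ in the cover is then connected, and for $\xi\in\Sch_\ell$ the formula
\begin{equation}\label{I}
   (I\xi)(k)=\delta(\pi(k)\inv\xi)
\end{equation}
defines a function on $K\oo$ which satisfies \eqref{covariance} under $H\oo$.

\section{The Fourier Step}

Let $\LH$ be a polarization. Let $\LA$ be a $\Gamma$-stable subalgebra which is normalized by $\LH$, is isotropic for $B$, and acts nilpotently on $\LG$. We put
\begin{equation}\label{move}
   \LK=\LH+\LA,\qquad\qquad\LH'=\LK\cap\LA^\perp=\LA+\LH\cap\LA^\perp.
\end{equation}
The models attached to $\LH$ and $\LH'$ differ by a partial Fourier transform. The difficulty is to compose it with the integral towards a third polarization, which bears no relation to $\LA$.

\begin{theo}\label{fourier_step}
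The subalgebra $\LH'$ is a polarization, and:
\begin{enumerate}[\upshape(a)]
   \item $(\LH,\LH_2)$ is a Knapp--Stein pair if and only if $(\LH',\LH_2)$ is one;
   \item a coherent family containing $\LH'$ remains coherent when $\LH$ is added.
\end{enumerate}
\end{theo}

\begin{proof}
1. \emph{$\LH'$ is a polarization and $K$ is tame.} The space $\LH'$ is maximal isotropic, and it is a subalgebra, being the stabilizer of $f_{|\LA}$ in $\LK$. We have $\LK^\perp=\LH\cap\LH'$. The ideal $[\LA,\LA]$ of $\LK$ is annihilated by $f$, hence by all of $K(f)$, and it lies in $\LK^\perp$. As in the proof of Pukánszky's lemma given in \cite[\S7]{Zie14}, the exponential series therefore stops:
\begin{equation}\label{series}
   \exp(a)(x)=x+a(x)\qquad\qquad(a\in\LA,\ x\in K(f_{|\LK})).
\end{equation}
For $x=f_{|\LK}$ these points fill the restriction of $f+\ann(\LH')$ to $\LK$. So the analytic subgroup $A$ of $\LA$ moves any point of $f+\ann(\LH')$ into $f+\ann(\LK)\subset G(f)$. This is Pukánszky's condition.

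The group $\Ad(A)$ is unipotent and normalized by $\bar H$. Hence $\bar K$ is the semidirect product of the unipotent group $\Ad(A)U_H$ and $R_H$, and $\bar K(f)=AH(f)=K(f)$. In particular $K(f_{|\LK})$ is a unipotent orbit. So $K$ is closed \eqref{closed_subgroup} and tame.

2. \emph{Proof of} (a). Let $\LS$ and $Z\in\LS\cap\rad\LG_f$ satisfy (\ref{KS}i). Then $Z\in\rad\LK$ by (\ref{levi}b), and \eqref{cartan} gives
\[
   B(\LS\cap\LK,\LK)=\beta(Z,[\LS\cap\LK,\LK])=0.
\]
Thus $\LS\cap\LK\subset\LH\cap\LH'$, and so $\LS\cap\LH=\LS\cap\LH'$.

3. \emph{The pair $\LH$, $\LH'$ is coherent.} The space $W=\LK/\LK^\perp$ is the direct sum of the images $\ell$ of $\LH$ and $\ell'=\LA/\LA\cap\LH$ of $\LH'$. By \eqref{pukanszky} and \eqref{series} the map
\begin{equation}\label{chart}
   \ell\oplus\ell'\to K(f_{|\LK}),\qquad\quad[Y]+[a]\mapsto\exp(a)\bigl(f+Y(f)\bigr)_{|\LK}
\end{equation}
is a diffeomorphism. In these coordinates $A$ acts by translations along $\ell'$. The group $\bar H$ acts linearly on $\ell'$ and affinely on $\ell$, with contragredient linear parts. So $\bar K$ acts on $W$ by affine symplectic maps, whose linear parts preserve $\ell$ and $\ell'$ and are determined by its rational representation in $\LA/\LA\cap\LH$.

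We have $K\oo/H\oo=W/\ell$ and $K\oo/H'^{\,\mathrm o}=W/\ell'$, so \S\ref{comparison} applies to both polarizations. The maps \eqref{I} identify the two induced representations of $K\oo$ with the completions of $\Sch_\ell$ and $\Sch_{\ell'}$. The integral from the first to the second runs over $A/A\cap H=\ell'$, so it becomes $F_{\ell'\ell}$. By \eqref{pairing} and \eqref{stages} the pair is coherent. We write $F^\sharp$ for its operator from the model of $\LH$ to that of $\LH'$, so that $(F^\sharp\varphi)_g=F_{\ell'\ell}\,\varphi_g$.

4. \emph{The integral towards a third polarization splits.} Let $\LH_2$ be any polarization. Write $T^\sharp$ and $T'^{\,\sharp}$ for the integrals from $\LH$ and from $\LH'$ to $\LH_2$. Put $\LD=\LH_2\cap\LK$, and let $\lambda$ be its image in $W$, which is Lagrangian. By \eqref{H12} the group $D$ contains $H_2\cap H$ and $H_2\cap H'$. Integrating first over $D/H_2\cap H$, we get
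\begin{equation}\label{split}
   (T^\sharp\varphi)(g)=\int_{H_2/D}\tau(h)\,h\cdot\kappa(\varphi_{gh}).
\end{equation}
Here $\kappa$ is integration against a smooth density on the $D\oo$-orbit of the origin in $W/\ell$. It takes its values in the line
\[
   \mathscr N=|\LG/\LH_2|^{1/2}\otimes|\LH_2/\LD|\otimes|\LG/\LK|^{-1/2},
\]
and it satisfies
\begin{equation}\label{equivariance}
   \kappa(\pi(d)\xi)=\tau(d)\,d\cdot\kappa(\xi)\qquad\qquad(d\in D\oo).
\end{equation}
We identify $\mathscr N$ with $|W/\lambda|^{1/2}$ by means of \eqref{j} for the pair $\LD+\LK^\perp$, $\LH_2$. As $\LD+\LK^\perp$ lies between $\LH$ and $\LH_2$, formula \eqref{between} shows that the density of $\kappa$ at the origin is $j_{\lambda\ell}$. In the same way $T'^{\,\sharp}$ is given by a functional $\kappa'$, whose density at the origin is $j_{\lambda\ell'}$.

5. \emph{The inner integrals are of the form \eqref{kappa}.} Apply \eqref{levi} to $H_2$ and $K$, and write $\bar\LH_2\cap\bar\LK=\LU'\oplus\LR'$ for the decomposition (\ref{levi}c). By (\ref{levi}d) and \eqref{chart}, the unipotent group $U'$ and the group $D\oo$ have the same orbit through $0\in W$. So the translation parts $w$ of the affine fields $(\sigma,w)$ defined by $\LU'$ fill $\lambda$. As $\lambda$ is isotropic, the triples $(\sigma,w,0)$ form a subalgebra $\LU$, to which \eqref{curved} applies. We claim that $\kappa=\kappa_\ell$ and $\kappa'=\kappa_{\ell'}$.

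Let $Y\in\LD$, and write $\ad Y=N+S$ with $N\in\LU'$ and $S\in\LR'$. The image \eqref{jacobi} of $Y$ is the sum of an element of $\LU$, the linear field defined by $S$, and the central element $\langle f,Y\rangle$. The first annihilates $\kappa_\ell$. The second normalizes $\LU$ and acts on $\Sch_\ell$ by transport of structure, so $\kappa_\ell$ intertwines it with the action of $S$ on $|W/\lambda|^{1/2}$. The third acts by $\ii\langle f,Y\rangle$. On the other hand $N$ and $S$ normalize $\LH_2$ and $\LK$, so they act on $\mathscr N$. There $N$ acts by zero, and $S$ acts as it does on $|W/\lambda|^{1/2}$, because it preserves $B$. Hence $\kappa_\ell$ also satisfies \eqref{equivariance}. Thus $\kappa$ and $\kappa_\ell$ are smooth densities on the same $D\oo$-orbit, with the same equivariance and the same value at the origin. So they are equal, and likewise $\kappa'=\kappa_{\ell'}$.

6. \emph{Proof of} (b). Let $\varphi\in\HH^\sharp$ be a test function. Then $F^\sharp\varphi$ has compact support modulo $K$, and $(F^\sharp\varphi)_g$ is a Schwartz function depending continuously on $g$. By \eqref{proper} and (\ref{levi}d), the outer integral in \eqref{split} and in its analog for $T'^{\,\sharp}F^\sharp\varphi$ runs over a compact set. So the integral $T'^{\,\sharp}F^\sharp\varphi$ converges absolutely at every point, and \eqref{curved} and \eqref{reduction} give
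\begin{equation}\label{step}
   T'^{\,\sharp}F^\sharp\varphi=\varepsilon(\LH,\LH',\LH_2)\,T^\sharp\varphi.
\end{equation}
Now let $\LH_2$ belong to the coherent family. Multiply $F^\sharp\varphi$ by compactly supported cutoff functions increasing to $1$. The products converge in $L^2$, and their integrals converge pointwise by dominated convergence. Hence the left side of \eqref{step} is also the image of $F^\sharp\varphi$ under the unitary extension of $T'^{\,\sharp}$. So $T^\sharp$ extends to a regular unitary operator, and by \eqref{pairing} the integral in the other direction extends to its inverse. Finally \eqref{step} expresses each new operator through old ones, with the same factor $\varepsilon$ as relates the corresponding $F$'s for $\LG/\LG_f$. Since those satisfy \eqref{maslov_linear}, the enlarged family satisfies \eqref{maslov}.
\end{proof}

\section{The Semisimple Step}

Consider a finite family of polarizations $\LH_i$. Let $\LL$ be the subalgebra they generate, $\LB$ its radical, and $\LN=[\LL,\LB]$. The Fourier step can be applied to any $\Gamma$-stable isotropic ideal $\LA$ of $\LL$ contained in $\LN$. We call the family \emph{reduced} if every such ideal satisfies $B(\LL,\LA)=0$, so that the step changes nothing.

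Assume this, and compute modulo the largest ideal $\LI$ of $\LL$ contained in $\LN\cap\Ker f$; note that $\LI\subset\LL^\perp\subset\LH_i$. If $\LA\subset\LN$ is a $\Gamma$-stable abelian ideal, then the ideal $[\LL,\LA]$ lies in $\Ker f$ and so vanishes. Thus the center $\LZ$ of $\LN$ is central in $\LL$, and $f$ is injective on it. Moreover $[\LN,\LN]\subset\LZ$, for otherwise the next to last nonzero term of the lower central series of $\LN$ would be abelian and not central. So $B$ is nondegenerate on $V=\LN\cap\Ker f$, and putting $\LQ=\LL\cap\LN^\perp$ we have
\begin{equation}\label{structure}
   \LL=\LQ\oplus V,\qquad\LN=\LZ\oplus V,\qquad[\LQ,V]\subset V,\qquad[\LQ,\LQ\cap\LB]\subset\LZ.
\end{equation}
Let $\LS$ be a Levi subalgebra of $\LQ$. It acts nilpotently on $\LQ\cap\LB$, hence trivially. As $\LI$ is nilpotent, $\LS$ lifts to a Levi subalgebra of $\LL$ itself, and
\begin{equation}\label{orthogonal}
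   \LL=\LS\oplus\LB,\qquad\qquad B(\LS,\LB)=0.
\end{equation}

\begin{theo}\label{semisimple_step}
If a reduced family contains no Knapp--Stein pair, then $f$ vanishes on $\LS$, and $\LS\subset\LL^\perp$.
\end{theo}

\begin{proof}
Define $Z\in\LS$ by $f_{|\LS}=\beta(Z,\cdot)$. Let $\LH$ be a member of the family and $\LP$ its projection on $\LS$. By \eqref{orthogonal} we have
\begin{equation}\label{p}
   \LS_Z\ \subset\ \LS\cap\LP^\perp\ =\ \LS\cap\LH\ \subset\ \LP.
\end{equation}
By \eqref{tame}, applied with $G_f\oo$ for $\Gamma$, a Levi factor of the hull of $H\oo$ fixes $f$. It therefore preserves the form which $B$ induces on
\[
   (\LL\cap\LB^\perp)/(\LB\cap\LB^\perp)=\LL/\LB\simeq\LS.
\]
As $\LS=[\LS,\LS]$, this form determines $Z$. Passing to the images in the adjoint group of $\LS$, we see that a Levi factor of the algebraic hull of $\LP$ centralizes $Z$. Since $Z\in\LP$, it follows that $Z\in\rad\LP$. Then $\LP$ is isotropic by \eqref{cartan}, and \eqref{p} shows that $\LP=\LS\cap\LH$ is a maximal isotropic subspace of $\LS$ at $Z$. A subalgebra with this property is parabolic \cite{OW72}. The element $Z$ commutes with one of its Levi factors, hence with a Cartan subalgebra of $\LS$, so it is semisimple. Its centralizer is then reductive in $\LS$, and lies between that Levi factor and $\LP$. So $\LS_Z$ is a Levi factor of $\LP$. Note also that $\LH=\LP\oplus(\LH\cap\LB)$, whence $Z\in\rad\LH$.

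Suppose that $\LP_1\ne\LP_2$ for two members. By \eqref{cartan} and \eqref{orthogonal}, the restriction of $f-\beta(Z,\cdot)$ to $\LL$ is fixed by $\LS$. Extend it to an $\LS$-fixed form $f_0\in\LG^*$. Then $f_0+\beta(Z,\cdot)$ lies in $f+\ann(\LL)$, so by \eqref{H12} it equals $h(f)$ for some $h\in H_{12}$. Conjugating $\LS$ and $Z$ by $h\inv$, we obtain (\ref{KS}i, ii). The new $Z$ lies in $\LG_f$ by (i), and $\LG_f\cap\rad\LH_1\subset\rad\LG_f$. So we have a Knapp--Stein pair, contrary to the hypothesis.

Thus the $\LP_i$ coincide. As they generate $\LS$, they are equal to $\LS$. Hence $Z=0$, and $\LS\subset\LL^\perp$ by \eqref{orthogonal}.
\end{proof}

\section{The Heisenberg Step}

At this point the orbit of $f_{|\LL}$ is a symplectic vector space, on which $L\oo$ acts by affine maps. We are not yet in the linear model, because the linear parts of these maps need not preserve the polarizations: the leaves of each are affine subspaces, but they need not be parallel.

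\begin{theo}\label{heisenberg_step}
A reduced family which contains no Knapp--Stein pair is coherent.
\end{theo}

\begin{proof}
We keep the notation \eqref{structure}. By \eqref{semisimple_step} we have $[\LQ,\LQ]\subset\LS+\LZ\subset\LL^\perp$. The space $W=\LL/\LL^\perp$ is the orthogonal sum of $V$ and the image $E$ of $\LQ$. Let $\sigma(Y)$ be the action of $Y\in\LL$ on $V\simeq\LN/\LZ$, extended by zero on $E$. The relations \eqref{structure} show that $\sigma(Y)\in\mathfrak{sp}(W)$, and that the class of $[Y,Y']$ is $\sigma(Y)[Y']-\sigma(Y')[Y]$. So we have a morphism \eqref{jacobi}.

1. \emph{It suffices to work on $L\oo$.} The analytic subgroup of $\LQ$ moves $f_{|\LL}$ over the affine space $f_{|\LL}+\LQ(f_{|\LL})\simeq E$, without changing its restriction to $V$. The whole orbit consists of the points $\exp(v)(x)$ with $x$ in this space, and $v\in V$ is recovered linearly from the restriction to $V$. So the orbit is a closed copy of $W$. Therefore $L$ is closed \eqref{closed_subgroup}, and the stabilizer of $f_{|\LL}$ in $L\oo$ is connected, hence contained in each $H_i\oo$. It follows that $L/H_i=L\oo/H_i\oo$ is simply connected.

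Since $\LH_i\supset\LS$, (\ref{levi}b) gives $\rad\LG_f\subset\rad\LH_i\subset\LB$. By \eqref{cartan} and \eqref{m}, formula \eqref{dr} therefore defines a morphism $\LL\to\LM$. It integrates on $H_i\oo$, and so on $L\oo$. The result is $\Gamma$-invariant, because the $H_i\oo$ generate $L\oo$, and it agrees with $r$ on $\Gamma\cap L\oo\subset H_i\oo$. So $r$ extends to $L$, and \eqref{stages} applies. By \eqref{proper} it also follows that $H_2H_1$ is closed.

2. \emph{Each member $\LH$ satisfies \eqref{linear}.} If $V_0\subset V$ is isotropic and stable under $\Gamma$ and $\LQ$, then $V_0+\LZ$ is a $\Gamma$-stable isotropic ideal, so $V_0=0$. Hence every subspace of $V$ stable under $\Gamma$ and $\LQ$ is complementary to its orthogonal, and $V$ is completely reducible. Complete reducibility passes to normal subgroups. So it holds for $\sigma(\LQ)$, and then for $\sigma(\LH)$, which contains $\sigma(\LS)$ and is thus an ideal of $\sigma(\LQ)$. Consequently the unipotent radical of the hull of $H\oo$ acts trivially on $\LN/\LZ$.

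For $Y\in\LH$, write $\ad Y=N+S$ with $N$ in the Lie algebra of that radical and $S$ in a Levi factor fixing $f$. The derivation $S$ preserves $V$, $\LQ$ and $\LH$. It acts on $V$ as $\sigma(Y)$, and it maps $\LQ$ into $\LQ\cap[\LL,\LL]=\LS+\LZ$. So it acts on $W$ as $\sigma(Y)$. Both conditions \eqref{linear} follow.

3. \emph{The map $I$ of \eqref{I} is unitary, and its range contains the test functions.} Choose a complement $\LX\subset\LQ$ to $\LH+V$ in $\LL$, and a complement $V'$ to $\ell\cap V$ in $V$. The translation part modulo $C=\ell+V$ is a homomorphism of $L\oo$ onto $W/C\simeq\LX$, with kernel $\exp(V)H\oo$. So $(x,v)\mapsto\exp(x)\exp(v)H\oo$ is a diffeomorphism $\LX\times V'\to L\oo/H\oo$. Its left-trivialized derivative is unipotent, so the norm of the induced representation becomes that of $L^2(\LX\times V')$. Similarly $\xi\mapsto\xi_x(v):=\xi([x]+v,0)$ identifies $\Sch_\ell$ isometrically with the Schwartz space of $\LX\times V'$.

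Each slice $\xi_x$ belongs to the Schrödinger model of $C/C^\perp$. Now $d\pi(\sigma(x))$ is quadratic in the operators $d\pi(v)$, $v\in V$, and these act slice by slice because $B(E,V)=0$. Writing $\pi_C$ for the Weil representation of $C/C^\perp$, we get
\[
   (I\xi)(\exp(x)\exp(v))=\ee{-\ii\langle f,x\rangle}\bigl(\pi_C(\exp\sigma(x))\inv\xi_x\bigr)(v).
\]
The operators $\pi_C(\exp\sigma(x))$ are unitary, and act on the Schwartz space smoothly in $x$. Our claim follows.

4. \emph{If $I_1\xi$ is a test function, then $T_{21}I_1\xi=I_2F_{\ell_2\ell_1}\xi$.} By equivariance it is enough to compare the values at the identity. Put
\[
   V_2=\ell_2\cap V,\qquad\qquad\ell=V_2+\ell_1\cap V_2^\perp.
\]
The Lagrangian $\ell$ lies between $\ell_1$ and $\ell_2$, and $\ell\cap\ell_2=V_2+\ell_{12}$. By part~2, $\sigma(\LH_2)$ maps $V_2^\perp=\ell_2+E$ into $V_2$. Hence it preserves both $\ell$ and $\ell_2$, has the same trace on them, and acts trivially on $\ell_2/V_2$.

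Passing to the cover, write the image of $h\in H_2\oo$ under \eqref{jacobi} as $(w(h),t(h))\,\sigma(h)$. Then $w(h)\in\ell_2$ and $\tau(h)=\ee{\ii t(h)}$. The map $w$ induces a homomorphism of $H_2\oo$ onto $\ell_2/\ell\cap\ell_2$, with kernel $\exp(V_2)H_{12}\oo$. The integrand of \eqref{T} has compact support, so we may integrate first over this kernel modulo $H_{12}\oo$. That is an integral over $V_2/V_2\cap\ell_1=\ell/\ell\cap\ell_1$, and it replaces $\xi$ by $\xi'=F_{\ell\ell_1}\xi$. By \eqref{between} the remaining integrand is
\[
   \tau(h)\,h\cdot j_{\ell_2\ell}\,\delta(\pi(h)\inv\xi')=j_{\ell_2\ell}\,\xi'(w(h),0).
\]
Here the action of $h$ on $|\LL/\LH_2|^{1/2}$ has cancelled that of $\sigma(h)\inv$ on $|W/\ell|^{1/2}$, by \eqref{linear} and the equality of traces. The integral of this over $\ell_2/\ell\cap\ell_2$ is $\delta(F_{\ell_2\ell}\,\xi')=\delta(F_{\ell_2\ell_1}\xi)$, as required.

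Thus the integrals on $L\oo$ extend to the operators $I_jF_{\ell_j\ell_i}I_i\inv$. These are unitary and satisfy \eqref{maslov_linear}, and we conclude by \eqref{stages}.
\end{proof}

\section{Synopsis}

Choose $a\in C_c^\infty(\LM)$ of $L^2$-norm one and put $c(t)=\int a(m-t)\overline{a(m)}\,dm$, so that $c$ has compact support and $c(0)=1$. Choose maps $\rho_i$ as in \eqref{rho}; then $\rho_1-\rho_2$ is a function on $G/H_{12}$. The three steps combine as follows.

\begin{theo}\label{main}
Let $G$ be a connected Lie group, and let $\Gamma$ satisfy \eqref{neat}. If the polarizations $\LH_1$, $\LH_2$ do not form a Knapp--Stein pair, then there is a unitary intertwining operator $\hat T_{21}:\HH_1\to\HH_2$, independent of $a$ and the $\rho_i$, such that
\begin{equation}\label{sum}
   (\hat T_{21}\varphi,\psi)=\lim_{n\to\infty}\int_{G/H_{12}}c\Bigl(\frac{\rho_1-\rho_2}n\Bigr)\,(\varphi,\psi)\,\Omega^{1/2}
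\end{equation}
for all test functions, each integrand having compact support. If no two of $\LH_1$, $\LH_2$, $\LH_3$ form a Knapp--Stein pair, then $\hat T_{32}\hat T_{21}=\varepsilon(\LH_1,\LH_2,\LH_3)\,\hat T_{31}$.
\end{theo}

\begin{proof}
We show by induction on $\dim\LL$ that a finite family without Knapp--Stein pairs is coherent. If it is reduced, this is \eqref{heisenberg_step}. Otherwise there is a $\Gamma$-stable isotropic ideal $\LA\subset[\LL,\rad\LL]$ with $B(\LL,\LA)\ne0$. Apply \eqref{move} to every member. The $\LH_i'$ lie in the proper subalgebra $\LL\cap\LA^\perp$, and no two of them form a Knapp--Stein pair (\ref{fourier_step}a). So they form a coherent family, to which (\ref{fourier_step}b) lets us add the $\LH_i$ one at a time.

Let $T_{21}(\mu)$ be the continuous function which represents $T_{21}^\sharp$, and put $\hat T_{21}=T_{21}(0)$. Left translation by $g\in G$ is a regular operator on $\HH_i^\sharp$, whose value at $0$ is left translation on $\HH_i$. It commutes with $T_{21}^\sharp$, so $\hat T_{21}$ intertwines. The composition formula is \eqref{maslov} at $\mu=0$.

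Finally put $a_n(m)=n^{-\dim\LM/2}a(m/n)$, and apply \eqref{pairing} on $G^\sharp$ to the test functions $a_n(m-\rho_1(g))\varphi(g)$ and $a_n(m-\rho_2(g))\psi(g)$. After integration in $m$, the middle term is the integral in \eqref{sum}. The left term is
\[
   \int_{\LM^*}|\hat a_n(\mu)|^2\,(T_{21}(\mu)\varphi,\psi)\,d\mu,
\]
and it tends to $(T_{21}(0)\varphi,\psi)$ because $|\hat a_n|^2$ is an approximate identity.
\end{proof}

\begin{theo}\label{main_closed}
Let $G$ be a connected Lie group and $\Gamma$ any open subgroup of $G_f$. If $H_2H_1$ is closed, then the integral \eqref{T} converges on test functions and extends to a unitary intertwining operator $\HH_1\to\HH_2$. If three polarizations have pairwise closed products, then
\[
   T_{32}T_{21}=\ee{-\ii\pi\Mas(\LH_1,\LH_2,\LH_3)/4}\,T_{31}.
\]
\end{theo}

\begin{proof}
Assume \eqref{neat} first. By \eqref{KS_not_closed}, Theorem \eqref{main} applies. As $(\varphi,\psi)$ has compact support on $G/H_{12}$, the limit \eqref{sum} is \eqref{pairing}. So $T_{21}\varphi=\hat T_{21}\varphi$.

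In general, the space $\HH_i$ attached to $\Gamma$ is a closed subspace of the one attached to $\Gamma_0$, with the norm multiplied by $[\Gamma:\Gamma_0]^{1/2}$. Test functions remain test functions, and the integrals \eqref{T} are the same. Since $T_{21}$ and its inverse $T_{12}$ preserve covariance under $\Gamma$, they exchange these subspaces.
\end{proof}

\specialsection*{\textbf{Chapter III: Applications}}

\section{Amenable Groups}

A connected Lie group is amenable when its quotient by the radical is compact. The next result contains those of Lion \cite{Lio77} and of Baklouti and Fujiwara \cite{BF26}, and determines how far the latter extends.

\begin{theo}\label{amenable}
For a connected Lie group $G$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
   \item $G$ is amenable;
   \item for all $f$ and $\Gamma$, any two polarizations have a closed product $H_2H_1$.
\end{enumerate}
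When this holds, and in particular when $G$ is solvable, all the integrals \eqref{T} converge on test functions, are unitary, and compose according to the Maslov index.
\end{theo}

\begin{proof}
If $G$ is amenable, then $[\LG,\LG]$ is the sum of a compact Levi subalgebra and of an ideal which acts nilpotently. So its elements have only imaginary eigenvalues, and \eqref{closed} gives (b). If $G$ is not amenable, it has a noncompact simple adjoint quotient. Pull back from that quotient a regular element of a maximal split abelian subalgebra, and two opposite minimal parabolics containing its centralizer. These are polarizations for $\Gamma=G_f$. The product $H_2H_1$ is the preimage of the open Bruhat cell, so it is not closed. The last assertion is \eqref{main_closed}.
\end{proof}

For non-exponential groups $G_f$ is often disconnected, and it may fail to normalize a given polarization. The composition formula then computes the resulting Mackey obstruction, in the manner of \cite{Lio77,FLM81}.

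\begin{coro}
Let $G$ be amenable and $\Gamma=G_f\oo$, and let $\LH$ be a polarization. For $\gamma\in G_f$ let $S(\gamma)\varphi$ be the integral \eqref{T}, from $\gamma\LH$ to $\LH$, of the function $g\mapsto\gamma\cdot\varphi(g\gamma)$. Then the $S(\gamma)$ are unitary operators on $\HH$ which commute with $G$, and
\[
   S(\gamma)S(\gamma')=\varepsilon(\gamma\gamma'\LH,\gamma\LH,\LH)\,S(\gamma\gamma').
\]
\end{coro}

\begin{proof}
Right translation by $\gamma$ is unitary. As $\gamma$ preserves $B$, it carries the integral of any pair of polarizations to that of the conjugate pair. Now apply \eqref{amenable}.
\end{proof}

\begin{exem}
Already for solvable groups, Fourier steps may be unavailable from the start. Let $\CC^4\oplus\RR Z$ be the Heisenberg algebra of the standard hermitian form. Adjoin elements $X_1$, $X_2$ with $[X_1,X_2]=Z$, which act on $\CC^4$ by
\[
   \ii\operatorname{diag}(1,-1,2,-2)\qquad\text{and}\qquad\ii\operatorname{diag}(1,3,-1,-3).
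\]
Let $f$ be the coordinate along $Z$, whose orbit is a hyperplane. Then
\[
   \LH_1=\RR X_1+\{(z,\bar z,w,\bar w)\}+\RR Z,\qquad\LH_2=\RR X_2+\{(z,w,\bar z,\bar w)\}+\RR Z
\]
are polarizations which generate $\LG$. No two of the four weights are equal or opposite, so $\CC^4$ has no nonzero invariant isotropic subspace. The pair is therefore reduced, and its integral is unitary by \eqref{heisenberg_step}.
\end{exem}

\section{Non-Amenable Groups}

The hypothesis of \eqref{closed} concerns only the stabilizer, so it is met by many orbits of non-amenable groups. Together with \eqref{main_closed} it gives for instance:

\begin{theo}\label{open_orbits}
Let $G$ be any connected Lie group. Suppose that the orbit $G(f)$ is open, or more generally that $\ad Z$ has only imaginary eigenvalues for all $Z\in\rad\LG_f$. Then the integrals \eqref{T} between polarizations at $f$ all converge on test functions, are unitary, and compose according to the Maslov index.\qed
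\end{theo}

\begin{exems}\label{examples}
(a) \emph{The summation can be necessary.} Let $G=\mathbf{SL}(2,\RR[\epsilon])$ with $\epsilon^2=0$, and $\langle f,X+\epsilon Y\rangle=\nu Y_{11}$ with $\nu\ne0$. Take for $H_1$, $H_2$ the upper and lower triangular subgroups. Their product is open and dense. In the usual charts $x+\epsilon y$ the integral is convolution with a kernel of modulus $|\nu|/2\pi x^2$, so it does not converge absolutely. Yet the pair is not of Knapp--Stein type. Indeed $\beta(Z,\cdot)$ vanishes on the ideal $\epsilon\,\mathfrak{sl}(2,\RR)$, and no Levi subalgebra fixes the restriction of $f$ to it. So \eqref{sum} is unitary. The Fourier step for this ideal takes $\LH_1$ and $\LH_2$ to one and the same polarization, which also shows that the step can affect closedness.

(b) \emph{Knapp--Stein pairs must be excluded.} Let $G=\mathbf{SL}(2,\RR)$ and $\langle f,X\rangle=\nu X_{11}$ with $\nu\ne0$. Take again the two triangular subgroups, with $\tau(-1)=1$. The integral is now convolution on the line with $(|\nu|/2\pi)^{1/2}|x|^{-1\pm\ii\nu}$. After the usual regularization, the Fourier transform of this kernel has squared modulus
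\[
   \frac{|\nu|}{2\pi}\cdot\frac{4\pi\cosh^2(\pi\nu/2)}{\nu\sinh(\pi\nu)}=\coth\frac{\pi|\nu|}2>1.
\]
So the operator is not unitary, and has to be normalized as in \cite{KS71}. By Theorem \eqref{main}, such a correction can be needed only for a Knapp--Stein pair.
\end{exems}

\begin{thebibliography}{BFL15}

\bibitem[AFL96]{AFL96} D. Arnal, H. Fujiwara and J. Ludwig, \emph{Opérateurs d'entrelacement pour les groupes de Lie exponentiels}. Amer. J. Math. \textbf{118} (1996), 839--878.

\bibitem[BF26]{BF26} A. Baklouti and H. Fujiwara, \emph{The closedness of the product set of two Pukanszky polarizations of exponential Lie groups}. J. Math. Soc. Japan \textbf{78} (2026), 833--862.

\bibitem[BFL15]{BFL15} A. Baklouti, H. Fujiwara and J. Ludwig, \emph{Intertwining operators of irreducible representations for exponential solvable Lie groups}. Forum Math. \textbf{27} (2015), 2231--2257.

\bibitem[Ber72]{Ber72} P. Bernat, N. Conze, M. Duflo, M. Lévy-Nahas, M. Raïs, P. Renouard and M. Vergne, \emph{Représentations des groupes de Lie résolubles}. Dunod, Paris, 1972.

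\bibitem[Bla73]{Bla73} R. J. Blattner, \emph{Quantization and representation theory}. Proc. Sympos. Pure Math. \textbf{26} (1973), 147--165.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed. Springer, New York, 1991.

\bibitem[Bou71]{Bou71} N. Bourbaki, \emph{Groupes et algèbres de Lie, Chapitre I}. Hermann, Paris, 1971.

\bibitem[CG90]{CG90} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}. Cambridge Univ. Press, 1990.

\bibitem[Duf82]{Duf82} M. Duflo, \emph{Théorie de Mackey pour les groupes de Lie algébriques}. Acta Math. \textbf{149} (1982), 153--213.

\bibitem[Fol89]{Fol89} G. B. Folland, \emph{Harmonic Analysis in Phase Space}. Princeton Univ. Press, 1989.

\bibitem[Fuj82]{Fuj82} H. Fujiwara, \emph{Certain intertwining operators for exponential groups}. Lectures in Math., Kyoto Univ. \textbf{14} (1982), 45--50.

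\bibitem[FLM81]{FLM81} H. Fujiwara, G. Lion and B. Magneron, \emph{Opérateurs d'entrelacement et calcul d'obstruction sur des groupes de Lie résolubles}. Lecture Notes in Math. \textbf{880} (1981), 102--137.

\bibitem[GS77]{GS77} V. Guillemin and S. Sternberg, \emph{Geometric Asymptotics}. Amer. Math. Soc., Providence, 1977.

\bibitem[Kir62]{Kir62} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}. Uspekhi Mat. Nauk \textbf{17} (1962), no.~4, 57--110.

\bibitem[KS71]{KS71} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups}. Ann. of Math. \textbf{93} (1971), 489--578.

\bibitem[Lio77]{Lio77} G. Lion, \emph{Intégrales d'entrelacement sur des groupes de Lie nilpotents et indices de Maslov}. Lecture Notes in Math. \textbf{587} (1977), 160--176.

\bibitem[LV80]{LV80} G. Lion and M. Vergne, \emph{The Weil Representation, Maslov Index and Theta Series}. Birkhäuser, Boston, 1980.

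\bibitem[Lis87]{Lis87} W. Lisiecki, \emph{Blattner--Kostant--Sternberg pairing and Fourier transform on symmetric spaces}. Rend. Circ. Mat. Palermo (2) Suppl. \textbf{16} (1987), 173--189.

\bibitem[Mos56]{Mos56} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}. Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[OW72]{OW72} H. Ozeki and M. Wakimoto, \emph{On polarizations of certain homogeneous spaces}. Hiroshima Math. J. \textbf{2} (1972), 445--482.

\bibitem[Puk67]{Puk67} L. Pukánszky, \emph{On the theory of exponential groups}. Trans. Amer. Math. Soc. \textbf{126} (1967), 487--507.

\bibitem[Raw79]{Raw79} J. H. Rawnsley, \emph{A nonunitary pairing of polarizations for the Kepler problem}. Trans. Amer. Math. Soc. \textbf{250} (1979), 167--180.

\bibitem[Ver70]{Ver70} M. Vergne, \emph{Étude de certaines représentations induites d'un groupe de Lie résoluble exponentiel}. Ann. Sci. École Norm. Sup. (4) \textbf{3} (1970), 353--384.

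\bibitem[Zie14]{Zie14} F. Ziegler, \emph{Symplectic Mackey theory}. arXiv:1410.7950 (2014).

\end{thebibliography}

\end{document}
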